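# Generalized star configurations: from the degree to the minimal free resolution and the Rees algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anzis, Garrousian and Tohăneanu computed the degree of the ideal of $a$-fold products of linear forms from the Tutte polynomial. We replace the linear forms by arbitrary subspaces of linear forms. For every $a$ we give cancellation-free formulas for the Hilbert series and all Betti numbers, and an explicit basis of the minimal free resolution. We also prove the conjecture of Burity, Tohăneanu and Xie that ideals of $a$-fold products are of fiber type, and for linear forms we determine all equations of the Rees algebra. The main tool is a regularity bound for the Tor modules that arise when linear forms are substituted into a polymatroidal ideal.

## 1. Introduction

Let $K$ be any field and $R=K[x_1,\dots,x_k]$, with homogeneous maximal ideal $\mathfrak m$. We write $[M]_e$ for the degree $e$ part of a graded module and $H_M(t)$ for its Hilbert series. Unit vectors are denoted $\varepsilon_i$. For $u\in\mathbb N^n$ put $u(A)=\sum_{i\in A}u_i$ and $|u|=\sum_i u_i$.

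For a sequence $\mathcal V=(V_1,\dots,V_n)$ of subspaces of $R_1$, with repetitions allowed, put
$$I_a=I_a(\mathcal V)=\sum_{A\subseteq[n],\,|A|=a}\ \prod_{i\in A}(V_i),\qquad I_0=R .$$
The *classical case* is $V_i=K\ell_i$, where the $\ell_i$ are nonzero and span $R_1$. Then $I_a$ defines a generalized star configuration.

### 1.1. Known results

In the classical case let $T$ be the Tutte polynomial of the forms. Write
$$T(x+1,y)=\sum c_{p,q}x^py^q,\qquad p_r=\max\{q:c_{r,q}\neq0\}.$$
The generalized Hamming weights $d_r=n-k+r-p_r$ increase strictly with $r$. The main theorem of [AGT] states that
$$\deg I_a=\sum_{i=0}^{j-1}c_{r,p_r-i}\qquad\text{for } d_r<a=d_r+j\le d_{r+1}. \tag{1}$$

The strongest related results I know are the following.

* **Linear forms.** Burity, Tohăneanu and Xie [BTX] proved that $I_a$ has a linear resolution and found a primary decomposition. Burity and Tohăneanu [BT] study its Betti numbers. Berget [Be] and Ardila–Postnikov [AP] computed the dimensions of spaces of products of linear forms. In characteristic zero, [AP] and [BTX] together already imply that $T$ determines the Betti numbers of $I_a$.

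* **Subspaces, with $a=n$.** Conca and Herzog [CH] proved that the resolution is linear. Derksen [De] proved that the Betti numbers are combinatorial. Conca and Tsakiris [CT] found linear quotients, the Betti numbers and the resolution.

* **Rees algebras.** The introduction of [BTX] (arXiv version) conjectures that every classical $I_a$ is of fiber type. This means that the Rees ideal is generated by the equations of the symmetric algebra and those of the special fiber. For pairwise nonproportional forms this is known for $a=n-1$ [GST], and for $k=3$, $a=n-2$ [BTX]. See [CDG] for ordinary star configurations. Polymatroidal monomial ideals are of fiber type [HHV].

* **Special fibers.** Eur, Fink and Larson [EFL] proved vanishing theorems on wonderful varieties. As a consequence, the special fibers of the ideals in this paper are normal and Cohen–Macaulay, with combinatorial Hilbert functions.

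### 1.2. Results

Put $V_A=\sum_{i\in A}V_i$, and let
$$P=\{u\in\mathbb N^n: u(A)\le\dim V_A\text{ for all }A\subseteq[n]\}$$
be the discrete polymatroid of $\mathcal V$. For $u\in P$ define
$$\Sigma(u)=\{i:(u_1,\dots,u_{i-1},u_i+1,0,\dots,0)\in P\},\qquad s(u)=|\Sigma(u)|.$$
For $u\ne0$ let $m=m(u)$ be the largest index with $u_m>0$, and put
$$D(u)=\{i\in\Sigma(u):i<m\}\cup\{m\},\qquad P_a=\{u\in P\setminus\{0\}:|D(u)|=a\}.$$

**Theorem A.** *Let $\mathcal V$ be arbitrary and $a\geq1$.*

1. *The Hilbert series is*
$$H_{R/I_a}(t)=\sum_{u\in P,\ s(u)<a}\frac{t^{s(u)}}{(1-t)^{k-|u|}}.$$
*In particular, $\deg I_a$ is the number of $u$ in this sum for which $|u|$ is least.*
2. *The ideal $I_a$ has a linear resolution, with*
$$\beta_p(I_a)=\sum_{u\in P_a}\binom{|u|-1}{p}.$$
3. *Suppose that $K$ is infinite or that all $\dim V_i\le1$. Then $I_a$ has linear quotients. Its minimal free resolution is the complex (7), with the explicit basis (8).*

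In the classical case, the leading pole of part 1 gives (1).

**Corollary B.** *In the classical case,*
$$H_{R/I_a}(t)=\sum_{n-k+p-q<a}c_{p,q}\,\frac{t^{\,n-k+p-q}}{(1-t)^p}.$$
*Put $W_j(y)=\sum_{p\le k-j}\sum_q c_{p,q}\,y^q(y-1)^{k-j-p}$. For $1\le a\le n$ and every $e\ge1$,*
$$\beta_i(I_a^{\,e})=\sum_{j=1}^k\binom{j-1}{i}\,\big[y^{e(n-a)-j+1}\big]\Big((1+y+\dots+y^{e-1})^j\,W_j(y^e)\Big).$$
*Conversely, the Betti numbers of $I_1,\dots,I_n$ determine $T$.*

The other results hold for a larger class of ideals. Let $E$ be a finite set and $S=K[y_i:i\in E]$. An ideal $J=(y^u:u\in Q)$ is *polymatroidal of degree $d$* if $Q\subseteq\mathbb N^E$ is nonempty, all $u\in Q$ have $|u|=d$, and
$$u,v\in Q,\ u_i<v_i\ \Longrightarrow\ u+\varepsilon_i-\varepsilon_j\in Q\ \text{ for some } j \text{ with } u_j>v_j. \tag{E}$$
This is equivalent to the usual exchange axiom [HH]. We use two standard facts [CH, §5]: polymatroidal ideals have linear resolutions, and their products are polymatroidal.

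Choose arbitrary linear forms $\ell_i\in R_1$ for $i\in E$, and map $S\to R$ by $y_i\mapsto\ell_i$. The class of ideals $JR$ contains the ideals $I_a(\mathcal V)$ (see Section 3.1) and is closed under products. For $A\subseteq E$ put
$$\mathfrak p_A=(\ell_i:i\in A),\qquad r(A)=\operatorname{ht}\mathfrak p_A,\qquad g(A)=\min_{u\in Q}u(A).$$
An ideal raised to a nonpositive power means $R$.

**Theorem C.** *Let $J$ be polymatroidal of degree $d$, and let $I=JR$.*

1. *For all $q\ge0$, $\operatorname{reg}\operatorname{Tor}^S_q(S/J,R)\le d+q-1$. In particular, $I$ has a linear resolution.*
2. *All the natural maps $\operatorname{Tor}_p^S(S/J,K)\to\operatorname{Tor}_p^R(R/I,K)$ are surjective. The kernel of $R\otimes_K[I]_d\to I$ is generated by the elements*
$$\ell_i\otimes\ell^u-\ell_j\otimes\ell^v\qquad(u,v\in Q,\ \ u+\varepsilon_i=v+\varepsilon_j). \tag{2}$$
3. *$I=\bigcap_{A\subseteq E}\mathfrak p_A^{\,g(A)}$.*
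4. *Suppose all $\ell_i\neq0$. Put $b_\emptyset=1$. For $A\ne\emptyset$ define $b_A(t)$ recursively as the unique polynomial of degree less than $r(A)$ with*
$$\sum_{B\subseteq A}(-1)^{|B|}\,t^{g(B)}\,b_B(t)\equiv0\pmod{(1-t)^{r(A)}}.$$
*Then $\sum_p\beta_p(I)t^p=b_E(-t)$.*

To state the Rees equations in the classical case, fix $1\le a\le n$ and present $R[I_a\tau]$ by $Y_A\mapsto\tau\prod_{i\in A}\ell_i$, where $|A|=a$. Put
$$\varepsilon_A=\sum_{i\in A}\varepsilon_i,\qquad \Delta_e=\{u\in\{0,\dots,e\}^n:|u|=ea\}.$$
Every $u\in\Delta_e$ is a sum $\varepsilon_{A_1}+\dots+\varepsilon_{A_e}$ with $|A_\nu|=a$: list the multiset $u$ in increasing order and deal it cyclically into $e$ sets. Put $Y^{[u]}=Y_{A_1}\cdots Y_{A_e}$.

**Theorem D.**

1. *Let $J_1,\dots,J_s\subseteq S$ be polymatroidal, with exponent sets $Q_1,\dots,Q_s$. Present the multi-Rees algebra of $J_1R,\dots,J_sR$ by*
$$\pi:R[Y_{b,u}:b\in[s],\,u\in Q_b]\to R[\tau_1,\dots,\tau_s],\qquad Y_{b,u}\mapsto\ell^u\tau_b.$$
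*Then $\ker\pi$ is generated by $\ker\pi\cap K[Y]$ and the elements $\ell_iY_{b,u}-\ell_jY_{b,v}$ with $u+\varepsilon_i=v+\varepsilon_j$. In particular, every $I_a(\mathcal V)$ is of fiber type, and the conjecture of [BTX] holds.*

2. *In the classical case, the Rees ideal of $I_a$ is generated by the following elements.*
   * (i) *$\ell_iY_{B\cup j}-\ell_jY_{B\cup i}$, where $|B|=a-1$ and $i,j\notin B$.*
   * (ii) *$Y_AY_B-Y_{A'}Y_{B'}$, where $\varepsilon_A+\varepsilon_B=\varepsilon_{A'}+\varepsilon_{B'}$.*
   * (iii) *$\sum_{i\in\Gamma}\lambda_iY^{[w+\varepsilon_i]}$. Here $\Gamma$ is a circuit with relation $\sum_{i\in\Gamma}\lambda_i\ell_i=0$, the degree satisfies $1\le e\le\min(a,|\Gamma|-1)$, and $w\in\mathbb N^n$ satisfies $w+\varepsilon_i\in\Delta_e$ for all $i\in\Gamma$.*

   *The special fiber, known as a higher order Orlik–Terao algebra, is defined by (ii) and (iii).*

### 1.3. What is new

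To my knowledge, the following are new.

* Theorem A for arbitrary subspaces and arbitrary $a$. The earlier formulas concern the two boundary cases $\dim V_i=1$ and $a=n$.
* Theorem C(1) for $q\geq1$, and Theorem C(2).
* Theorem D, beyond the special cases listed above.

Corollary B makes the link with (1) explicit; I do not claim the Tutte invariance in it as new. The linearity of the resolution of $JR$, and the fact that its Betti numbers are combinatorial, can also be reached by the methods of [DS] and [EFL].

## 2. Proof of Theorem C

**Lemma 2.1.** *If $y_i$ divides some generator of $J$, then $J:y_i$ is polymatroidal of degree $d-1$.*

*Proof.* Suppose $u\in Q$ has $u_i=0$. By (E), some $u+\varepsilon_i-\varepsilon_j$ lies in $Q$. Hence $J:y_i$ is generated by the monomials $y^{v-\varepsilon_i}$ with $v\in Q$ and $v_i>0$. An exchange (E) between two vectors with positive $i$-th coordinate keeps that coordinate positive. So these exponents satisfy (E). ∎

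### Part 1

We may assume that $K$ is infinite. Let $F$ be the minimal free resolution of $S/J$, and put
$$C=F\otimes_SR,\qquad M_q=H_q(C)=\operatorname{Tor}_q^S(S/J,R).$$
We use induction on $d+k$. If $d=0$, then $S/J=0$. So let $d\ge1$. Each $C_b$ is free and generated in degrees at most $d+b-1$, which settles the case $k=0$.

Deleting the variables that divide no generator of $J$ does not change $C$, so assume there are none. If the $\ell_i$ do not span $R_1$, then $M_q$ is extended from the smaller polynomial ring that they generate, and induction applies. So assume that they span $R_1$.

Call a triple $(p,q,e)$ *large* if $e+p-q\ge d$. We must show that $[H^p_{\mathfrak m}(M_q)]_e=0$ for every large triple.

**Step 1.** *If $(p,q,e)$ is large, every linear form acts as zero from $[H^p_{\mathfrak m}(M_q)]_{e-1}$ to $[H^p_{\mathfrak m}(M_q)]_e$.*

This step adapts the approximation idea of Derksen and Sidman [DS]. Multiplication by $y_i$ factors as
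$$S/J\to S/(J:y_i)\to(S/J)(1).$$
So the action of $\ell_i$ factors through
$$\big[H^p_{\mathfrak m}\big(\operatorname{Tor}_q^S(S/(J:y_i),R)\big)\big]_{e-1}.$$
This space vanishes by Lemma 2.1 and induction, because $(e-1)+p-q\ge d-1$. The $\ell_i$ span $R_1$, so the claim follows.

**Step 2.** *The vanishing holds for $p\ge2$.*

Choose a nonzero linear form $z$ such that $0:_{M_q}z$ has finite length for all $q$. Put $\overline M_q=\operatorname{Tor}_q^S(S/J,R/(z))$. There is an exact sequence
$$0\to M_q/zM_q\to\overline M_q\to(0:_{M_{q-1}}z)(-1)\to0 .$$
Its last term has finite length and $p\ge2$, so $H^p_{\mathfrak m}(M_q/zM_q)\cong H^p_{\mathfrak m}(\overline M_q)$. By induction this vanishes in degree $e$ when $(p,q,e)$ is large.

Since $0:_{M_q}z$ has finite length, the sequence
$$[H^p_{\mathfrak m}(M_q)]_{e-1}\xrightarrow{\ z\ }[H^p_{\mathfrak m}(M_q)]_e\to[H^p_{\mathfrak m}(M_q/zM_q)]_e=0$$
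is exact. The first map is zero by Step 1, so the middle term vanishes.

**Step 3.** *The vanishing holds for $p\le1$.*

Let $\mathbb H^j$ be the cohomology of the tensor product of $C$ with the Čech complex of $x_1,\dots,x_k$. Each $C_b$ is free, so $\mathbb H^{k-b}$ is a subquotient of $H^k_{\mathfrak m}(C_b)$. That module vanishes in degrees above $d+b-1-k$. Therefore
$$[\mathbb H^j]_e=0\quad\text{whenever } e+j\ge d. \tag{3}$$

The other spectral sequence of this double complex is
$$E_2^{p,-q}=H^p_{\mathfrak m}(M_q)\ \Longrightarrow\ \mathbb H^{p-q}.$$
Its differential on page $\rho\geq2$ sends position $(p,q)$ to position $(p+\rho,q+\rho-1)$.

Let $(p,q,e)$ be large with $p\le1$. No differential enters this position, because $p-\rho<0$. Every differential leaving it vanishes in degree $e$ by Step 2, because $(p+\rho,q+\rho-1,e)$ is large. So $[H^p_{\mathfrak m}(M_q)]_e$ is a subquotient of $[\mathbb H^{p-q}]_e$, which is zero by (3). This proves part 1.

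### Part 2

Consider the change of rings spectral sequence
$$E^2_{p,q}=\operatorname{Tor}_p^R(M_q,K)\ \Longrightarrow\ \operatorname{Tor}_{p+q}^S(S/J,K).$$
By part 1, $E^2_{p,0}$ is concentrated in degree $d+p-1$ for $p\geq1$. For $\rho\ge2$, the term $E^2_{p-\rho,\rho-1}$ lives in degrees at most
$$(d+\rho-2)+(p-\rho)=d+p-2.$$
So all differentials leaving the row $q=0$ vanish, and the edge maps are surjective.

For the second assertion, use the exact sequence
$$0\to M_1\to J\otimes_SR\to I\to0.$$
The ideal $J$ is monomial and linearly presented. Hence $J\otimes_SR$ has generators $[u]$ for $u\in Q$, and relations $\ell_i[u]-\ell_j[v]$ for $u+\varepsilon_i=v+\varepsilon_j$. By part 1, $M_1$ is generated in degrees at most $d$. It is therefore generated by the $K$-linear relations among the $\ell^u$. Dividing the free module on the $[u]$ by these $K$-linear relations gives $R\otimes_K[I]_d$, and the remaining relations become (2).

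### Part 3

For $A\subseteq E$ let $J_A=\big(\prod_{i\in A}y_i^{u_i}:u\in Q\big)$. This ideal is obtained from $J$ by repeated colons with the variables outside $A$. By Lemma 2.1 it is polymatroidal, and its degree is $g(A)$. For $i\in A$ we have
$$\ell_i^{\,d}\,J_{A\setminus i}R\ \subseteq\ J_AR\ \subseteq\ J_{A\setminus i}R. \tag{4}$$

We show by induction on $|A|$ that $J_AR$ equals $L=\bigcap_{B\subseteq A}\mathfrak p_B^{g(B)}$. The case $A=\emptyset$ and the inclusion $J_AR\subseteq L$ are clear.

All these ideals are extended from the polynomial ring generated by the $\ell_i$ with $i\in A$. So we may assume that $\mathfrak p_A=\mathfrak m$. By induction, $L\subseteq J_{A\setminus i}R$ for each $i\in A$. Then (4) gives
$$L/J_AR\subseteq H^0_{\mathfrak m}(R/J_AR).$$
The right side vanishes in degrees at least $g(A)$, by part 1. But $L\subseteq\mathfrak m^{g(A)}$. Hence $L=J_AR$.

### Part 4

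We use an inclusion–exclusion argument, as Derksen [De] does for products. Let $A\neq\emptyset$. By part 1,
$$(1-t)^kH_{J_AR}(t)=t^{g(A)}\sum_p(-1)^p\beta_p(J_AR)\,t^p .$$
The last sum has degree less than $r(A)$, because $J_AR$ is extended from a polynomial ring in $r(A)$ variables.

Form the cube complex with terms $J_BR$ for $B\subseteq A$, whose maps are the signed inclusions $J_BR\subseteq J_{B\setminus i}R$. After inverting any $\ell_i$ with $i\in A$, it becomes the cone of an isomorphism, by (4). So its homology is supported on $V(\mathfrak p_A)$ and has dimension at most $k-r(A)$. It follows that
$$\sum_{B\subseteq A}(-1)^{|B|}(1-t)^kH_{J_BR}(t)\equiv0\pmod{(1-t)^{r(A)}}.$$
Thus the polynomials $\sum_p(-1)^p\beta_p(J_AR)t^p$ satisfy the recursion. Its solution is unique because $t$ is invertible modulo $(1-t)^{r(A)}$. ∎

## 3. Proof of Theorem A

Zero subspaces are allowed in this section, since they arise in the induction.

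### 3.1. Primary decomposition

For all $a\geq0$,
$$I_a(\mathcal V)=\bigcap_{A\subseteq[n]}(V_A)^{\,a-n+|A|}. \tag{5}$$
For $a>n$ both sides vanish, as the term $A=\emptyset$ shows.

For $a\le n$, choose a nonempty finite spanning family of each $V_i$, indexed by disjoint sets $E_i$. Let $J$ be generated by the products of $a$ variables from distinct blocks $E_i$. These correspond to the bases of a truncated partition matroid, so $J$ is polymatroidal, and $JR=I_a$.

Given $B\subseteq\bigcup E_i$, put $A=\{i:E_i\subseteq B\}$. Then $g(B)=\max(0,a-n+|A|)$. Also $\mathfrak p_B\supseteq(V_A)$, with equality for $B=\bigcup_{i\in A}E_i$. So (5) follows from Theorem C(3).

### 3.2. General bases and generators

Choose a basis $z_{i,1},z_{i,2},\dots$ of each $V_i$. We say that $z_{i,c}$ has *level* $i$. For $u\in P$ let $Z_u$ be the indexed family $(z_{i,c}:i\in[n],\ c\le u_i)$. Call the bases *general* if $Z_u$ is linearly independent for every $u\in P$.

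General bases exist when $K$ is infinite. This is a form of Rado's theorem; see [CT, §1], from which I take this device. If all $\dim V_i\le1$, any bases are general. Parts 1 and 2 of Theorem A are unaffected by field extension, so we fix general bases from now on.

Let $u\in P_a$ and $m=m(u)$. Put $\zeta_m=z_{m,u_m}$, and put $\zeta_i=z_{i,u_i+1}$ for $i\in D(u)\setminus\{m\}$. Define
$$f_u=\prod_{i\in D(u)}\zeta_i,\qquad X_u=Z_{u-\varepsilon_m},\qquad F_u=(f_v:v\in P_a,\ v<_{\rm lex}u).$$
The family $X_u$ consists of $|u|-1$ independent linear forms.

**Proposition 3.1.** *Let $a\geq1$. Then the formula of Theorem A(1) holds, and so do the following statements.*

* (a) *The $f_u$ with $u\in P_a$ generate $I_a$.*
* (b) *$F_u:f_u=(X_u)$ for every $u\in P_a$.*
* (c) *Let $u\in P_a$, let $\xi\in X_u$ have level $i$, and put $D_{<i}=\{j\in D(u):j<i\}$. Then*
$$\xi\cdot\prod_{j\in D_{<i}}\zeta_j\cdot I_{a-1-|D_{<i}|}(V_{i+1},\dots,V_n)\subseteq F_u .$$

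*Proof.* We use induction on $n+k$. If $n=0$, then $I_a=0$ and $P=\{0\}$, and everything is clear. If $V_1=0$, then $u_1=0$ and $1\notin\Sigma(u)$ for all $u\in P$, so we may delete $V_1$.

Assume $V_1\ne0$ and put $z=z_{1,1}$. Let $\mathcal V'=(V_2,\dots,V_n)$. Let $\mathcal V''$ consist of the images of $V_1,\dots,V_n$ in $R''=R/(z)$. We mark the objects attached to these two sequences by primes.

**Step 1.** *If $z\in V_A$, then $V_1\subseteq V_A$.*

First suppose that $v\in P$ and $v+\varepsilon_i\notin P$. Then $v(B)=\dim V_B$ for some $B\ni i$. Independence of $Z_v$ gives $V_i\subseteq V_B\subseteq\langle Z_v\rangle$.

We may assume $1\notin A$. Take $v\in P$ maximal among the vectors supported on $A$. The preceding observation gives $\langle Z_v\rangle=V_A$, which contains $z$. Hence $v+\varepsilon_1\notin P$. Applying the observation again gives $V_1\subseteq V_A$.

**Step 2.** *$I_a:z=I'_{a-1}$.* (For linear forms this was conjectured in [AGT] and proved in [BTX].)

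The inclusion $\supseteq$ is clear. For the converse, let $A\subseteq\{2,\dots,n\}$ and $c=a-n+|A|$. We use (5) in two cases.

* If $z\notin V_A$, then $I_a:z\subseteq(V_A)^c:z=(V_A)^c$.
* If $z\in V_A$, then $V_{A\cup1}=V_A$ by Step 1. Hence $I_a:z\subseteq(V_A)^{c+1}:z=(V_A)^c$.

By (5) for $\mathcal V'$, the intersection of these ideals is $I'_{a-1}$.

We conclude that $I_a\cap(z)=zI'_{a-1}$, and that there is an exact sequence
$$0\to(R/I'_{a-1})(-1)\xrightarrow{\ z\ }R/I_a\to R''/I''_a\to0. \tag{6}$$

**Step 3.** *The combinatorial data split in the same way.*

Step 1 gives $\dim V''_A=\min(\dim V_A,\ \dim V_{A\cup1}-1)$. Therefore
$$P'=\{u':(0,u')\in P\},\qquad P''=\{w\in\mathbb N^n:w+\varepsilon_1\in P\}.$$
The chosen bases are general for $\mathcal V'$. For $V''_1$ take the images of $z_{1,2},z_{1,3},\dots$. For $i>1$ take the images of the first $\dim V_i''$ basis vectors of $V_i$. Then $Z''_w$ is the image of $Z_{w+\varepsilon_1}\setminus\{z\}$, so it is independent. Thus these are general bases for $\mathcal V''$.

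The definitions now give the following.

* If $u=(0,u')$, then $\Sigma(u)=\{1\}\cup\Sigma'(u')$. If also $u'\neq0$, then $D(u)=\{1\}\cup D'(u')$, $f_u=zf'_{u'}$ and $X_u=X'_{u'}$.
* If $u=w+\varepsilon_1$, then $\Sigma(u)=\Sigma''(w)$. If also $w\ne0$, then $D(u)=D''(w)$ and $z\in X_u$. In that case each $\zeta_i$ reduces modulo $z$ to $\zeta''_i$, and $X_u\setminus\{z\}$ reduces to $X''_w$.
* If $u=\varepsilon_1$, then $D(u)=\{1\}$, $f_u=z$ and $X_u=\emptyset$.

**Step 4.** *Conclusion.*

The Hilbert series formula follows from (6), the formulas for $\Sigma(u)$, and induction. For $a=1$, both $R/I'_0$ and the corresponding sum are zero.

In lexicographic order, $P_a$ consists of two consecutive blocks. The first is $\{0\}\times P'_{a-1}$ if $a\ge2$, and $\{\varepsilon_1\}$ if $a=1$. The second is $\varepsilon_1+P''_a$.

By induction, the $f_u$ in the first block generate $zI'_{a-1}=I_a\cap(z)$. For this block, (b) and (c) follow from the statements for $\mathcal V'$ on multiplying the generators by $z$. They are trivial if $a=1$.

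The $f_u$ in the second block reduce to generators of $I''_a$, which proves (a). For $u=w+\varepsilon_1$ in this block we have $F_u\supseteq I_a\cap(z)$. So an element of $I_a$ lies in $F_u$ exactly when its reduction lies in $F''_w$. This gives (c), whose left side is contained in $I_a$; when $\xi=z$ the reduction is zero. It also shows that $F_u:f_u$ is the preimage of $F''_w:f''_w=(X''_w)$. That preimage is $(X_u)$, which proves (b). ∎

By (a) and (b), $I_a$ has linear quotients, and it has a filtration with factors $(R/(X_u))(-a)$ for $u\in P_a$. Each factor has an $a$-linear Koszul resolution. The connecting maps in Tor therefore vanish for degree reasons, and the Betti numbers add. This proves Theorem A(2).

### 3.3. The minimal free resolution

In the Koszul algebra $R\otimes_K\bigwedge R_1$, write $\hat z$ for $1\otimes z$. Let $\iota_\nu$ be the $R$-linear antiderivation with $\iota_\nu(\hat x_\mu)=\delta_{\nu\mu}$. The Koszul differential is $\partial=\sum_\nu x_\nu\iota_\nu$. Put
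$$\mathcal Z_p=\Big\{\omega\in[I_a]_a\otimes\textstyle\bigwedge^pR_1:\partial\omega=0\Big\}.$$
Each $\iota_\nu$ anticommutes with $\partial$, so we get a complex
$$G_p=R(-a-p)\otimes_K\mathcal Z_p,\qquad h\otimes\omega\longmapsto\sum_\nu hx_\nu\otimes\iota_\nu\omega, \tag{7}$$
augmented by the multiplication map $G_0\to I_a$.

It is standard that (7) is the minimal resolution whenever that resolution is linear. We recall the reason. By induction on $p$, it suffices to identify $\mathcal Z_p$ with the linear syzygies in $R_1\otimes\mathcal Z_{p-1}$. For $p=1$ this is the definition. For $p\ge2$, use the exact sequence
$$0\to\textstyle\bigwedge^pR_1\to R_1\otimes\bigwedge^{p-1}R_1\to R_2\otimes\bigwedge^{p-2}R_1.$$
It shows that a linear syzygy equals $\sum_\nu x_\nu\otimes\iota_\nu\omega$ for a unique $\omega\in[I_a]_a\otimes\bigwedge^pR_1$. Moreover, all the $\iota_\nu\omega$ are cycles exactly when $\omega$ is a cycle.

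It remains to give a basis of $\mathcal Z_p$. Let $u\in P_a$, $m=m(u)$ and $\sigma\subseteq X_u$. Split $\sigma$ into parts $\sigma_i$ indexed by $i\in D(u)$: a form of level $i$ goes into $\sigma_i$ if $i\in D(u)$, and into $\sigma_m$ otherwise. Write $\hat\sigma_i$ for the wedge product of the $\hat\xi$ with $\xi\in\sigma_i$, in any fixed order. Define
$$\omega_{u,\sigma}=\bigwedge_{i\in D(u)}\partial\big(\hat\zeta_i\wedge\hat\sigma_i\big). \tag{8}$$

**Proposition 3.2.** *The elements $\omega_{u,\sigma}$ with $u\in P_a$, $\sigma\subseteq X_u$ and $|\sigma|=p$ form a basis of $\mathcal Z_p$.*

*Proof.* Each is a product of cycles, hence a cycle. In each term of its expansion, the coefficient is a product of one form from each group $\{\zeta_i\}\cup\sigma_i$. Different groups have disjoint sets of levels, so the coefficient lies in $I_a$. Thus $\omega_{u,\sigma}\in\mathcal Z_p$.

Choosing all the $\zeta_i$ gives the term $\pm f_u\otimes\hat\sigma$. In any other term, let $\xi$ be the chosen member of $\sigma$ of least level, say $i$. Since $i\le m$, the chosen forms of level less than $i$ are exactly the $\zeta_j$ with $j\in D_{<i}$. Apart from these and $\xi$, the chosen forms have distinct levels greater than $i$. By Proposition 3.1(c), the coefficient lies in $F_u$. Hence
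$$\omega_{u,\sigma}\equiv\pm f_u\otimes\hat\sigma\pmod{[F_u]_a\otimes\textstyle\bigwedge^pR_1}.$$

By Proposition 3.1(b), $f_u\notin F_u$. For fixed $u$ the $\hat\sigma$ are independent. Looking at the largest $u$ in a supposed dependence shows that the $\omega_{u,\sigma}$ are independent. Their number is $\beta_p(I_a)=\dim\mathcal Z_p$. ∎

This completes the proof of Theorem A.

**Remark.** Put $h_{a,j}=\#\{u\in P_a:|u|=j\}$. By the augmentation property of polymatroids, $i\in D(u)\setminus\{m(u)\}$ exactly when $u+\varepsilon_i-\varepsilon_{i'}\in P$ for some $i'>i$. So $\sum_ah_{a,j}y^{a-1}$ is Kálmán's exterior polynomial [Ka] of the rank $j$ truncation of $P$. This is the polymatroid analogue of $T(1,y)$.

For $a=n$, the vectors $u-\varepsilon_n$ with $u\in P_n$ are the $v\in\mathbb N^n$ with $v(A)\le\dim V_A-1$ for all $A\neq\emptyset$. Theorem A(2) then becomes the formula of [CT].

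## 4. Proof of Corollary B

In the classical case, identify $P$ with the family of independent sets $X\subseteq[n]$. Then
$$\Sigma(X)=\{i\notin X:\ell_i\notin\langle\ell_j:j\in X,\ j<i\rangle\}.$$
The *greedy basis* of a set $A$ is found by scanning $A$ in increasing order and keeping each element that raises the rank.

**Hilbert series.** The sets with greedy basis $X$ are those with $X\subseteq A\subseteq[n]\setminus\Sigma(X)$. Grouping the sets $A$ in this way, as in [Cr], gives
$$T(x+1,y)=\sum_Ax^{k-r(A)}(y-1)^{|A|-r(A)}=\sum_Xx^{k-|X|}y^{\,n-|X|-s(X)}.$$
So $c_{p,q}$ counts the $X$ with $|X|=k-p$ and $s(X)=n-k+p-q$. Theorem A(1) now gives the stated Hilbert series.

Terms with denominator $(1-t)^p$ occur exactly when $d_p<a$. For $d_r<a=d_r+j\le d_{r+1}$, the leading pole therefore has order $r$ and coefficient $\sum_{q>p_r-j}c_{r,q}$. This is (1).

**Betti numbers.** By the definition of $T$,
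$$W_j(y)=\sum_{r(A)\ge j}(y-1)^{|A|-j}.$$
Group these sets $A$ by the set $X$ of the first $j$ elements of their greedy basis. The sets belonging to $X$ are the unions of $X$ with an arbitrary subset of $[n]\setminus(X\cup D(X))$. Since $|X\cap D(X)|=1$, we get
$$W_j(y)=\sum_ah_{a,j}\,y^{\,n-a-j+1}. \tag{9}$$
Together with Theorem A(2), this proves the formula for $e=1$.

The ideal $I_a^e$ is generated by the $\ell^u$ with $u\in\Delta_e$. So it is the ideal of $ea$-fold products of the sequence in which each form is repeated $e$ times. For that sequence, $W_j$ is replaced by
$$(y-1)^{-j}\sum_{r(A)\ge j}(y^e-1)^{|A|}=(1+y+\dots+y^{e-1})^j\,W_j(y^e).$$
This gives the formula for all $e$.

**The converse.** We have $\sum_p\beta_p(I_a)t^p=\sum_jh_{a,j}(1+t)^{j-1}$. So the Betti numbers determine the $h_{a,j}$, and hence the $W_j$ by (9). With $W_{k+1}=0$,
$$W_j-(y-1)W_{j+1}=\sum_qc_{k-j,q}\,y^q\qquad(1\le j\le k).$$
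The remaining coefficient, that of $x^k$ in $T(x+1,y)$, is $1$. ∎

**Example.** For the $B_3$ arrangement considered in [AGT],
$$W_1=y^8+\dots+y+1,\qquad W_2=y^7+2y^6+\dots+7y+8,$$
$$W_3=y^6+3y^5+6y^4+10y^3+15y^2+18y+15.$$
So $I_6$ has Betti numbers $(25,42,18)$ and $I_7$ has $(23,37,15)$. These agree with the degrees $3$ and $13$ found there.

**Remark.** One cannot replace $I_a$ by its saturation in Theorem A. Take six points in $\mathbb P^2_{\mathbb C}$, no three collinear, and three general lines through each. The matroid of the 18 lines does not depend on the points. By (5), the saturation of $I_{16}$ is the ideal of the six points. Its Hilbert function depends on whether they lie on a conic.

## 5. Proof of Theorem D

### Part 1

Theorem C(2) allows us to use the exchange argument that [HHV] gives for monomial ideals.

Fix a multidegree $(e_1,\dots,e_s)$ in the variables $Y$. The ideal $J=\prod_bJ_b^{e_b}$ is polymatroidal, say of degree $d$. Put $I=JR$. Modulo the ideal generated by $\ker\pi\cap K[Y]$, the map $\pi$ in this multidegree is the multiplication map $R\otimes_K[I]_d\to I$. By Theorem C(2), it suffices to show that each element (2) vanishes modulo the stated linear relations.

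Let $u+\varepsilon_i=v+\varepsilon_j$ as in (2). Write $u=\sum_\nu u^\nu$ and $v=\sum_\nu v^\nu$, with $e_b$ summands from each $Q_b$, so that $u^\nu$ and $v^\nu$ come from the same $Q_b$. We use induction on $\sum_\nu\|u^\nu-v^\nu\|_1$.

If $i=j$, then $u=v$ and the element is zero. Otherwise $u_i<v_i$, so $u_i^\nu<v_i^\nu$ for some $\nu$. By (E) there is an index $h$ with $u^\nu_h>v^\nu_h$ and $u^\nu+\varepsilon_i-\varepsilon_h\in Q_b$. The relation
$$\ell_iY_{b,u^\nu}-\ell_hY_{b,\,u^\nu+\varepsilon_i-\varepsilon_h}$$
replaces $\ell_i\otimes\ell^u$ by $\ell_h\otimes\ell^{u+\varepsilon_i-\varepsilon_h}$. The result is again an element of the form (2), and the distance has dropped by two. This proves part 1.

### Part 2

The elements (i)–(iii) clearly lie in the Rees ideal. By part 1, it suffices to show that (ii) and (iii) generate its intersection with $K[Y]$.

The kernel of the map $K[Y]\to K[y_1,\dots,y_n]$, $Y_A\mapsto\prod_{i\in A}y_i$, is generated by the quadrics (ii) [St, Theorem 14.2]. Modulo these quadrics, $[K[Y]]_e$ has the basis $\{Y^{[u]}:u\in\Delta_e\}$. So we must find the linear relations among the $\ell^u$ with $u\in\Delta_e$. By a *circuit relation* we mean an element of the form (iii), with no upper bound on $e$.

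**Step 1.** *For $e=1$, the circuit relations span all relations.*

We straighten products in the manner of [AP] and [Be]. Call an $a$-set $A$ *standard* if
$$\ell_i\notin\langle\ell_j:j<i,\ j\notin A\rangle\qquad\text{for all } i\in A.$$
If this fails at $i$, there is a circuit $\Gamma$ with $\max\Gamma=i$ and $\Gamma\cap A=\{i\}$. The circuit relation with $w=\varepsilon_{A\setminus i}$ expresses $Y_A$ through sets with a smaller sum of elements. So, modulo circuit relations, the standard $Y_A$ span $[K[Y]]_1$.

Let $A$ be standard and $m=\max A$. Let $X$ consist of $m$ and the greedy basis of $[m]\setminus A$. Then $X$ is independent. For $i<m$ we have
$$\langle\ell_j:j\in X,\ j<i\rangle=\langle\ell_j:j\notin A,\ j<i\rangle,$$
and it follows that $i\in\Sigma(X)$ exactly when $i\in A$. Hence $D(X)=A$ and $f_X=\prod_{i\in A}\ell_i$.

The $f_X$ with $X\in P_a$ are linearly independent by Proposition 3.1(b). So there are no further relations.

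**Step 2.** *For every $e$, the circuit relations span all relations.*

Apply Step 1 to the $ea$-fold products of the sequence in which each form is repeated $e$ times. Send each $ea$-subset to its vector of multiplicities. This map is onto $\Delta_e$, so every relation among the $\ell^u$ lifts.

A circuit of the repeated sequence is either two copies of one form or a copy of a circuit $\Gamma$. In the first case its relations map to zero. In the second case they map to circuit relations for $\Gamma$.

**Step 3.** *Circuit relations with $e>\min(a,|\Gamma|-1)$ are redundant.*

Here $e\ge2$. The conditions on $w$ say that
$$|w|=ea-1,\qquad 0\le w_i\le e-(\varepsilon_\Gamma)_i\quad\text{for all } i.$$
Let $B$ be the set of indices at which the upper bound is attained. Since $e\geq2$, we have $B\subseteq\operatorname{supp}w$.

If $B$ contained an $(a+1)$-set $B'$, then
$$ea-1\ge w(B')=(a+1)e-|\Gamma\cap B'|.$$
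This would give $e\le|\Gamma\cap B'|-1\le\min(a,|\Gamma|-1)$, a contradiction. So $|B|\le a$. On the other hand, $|\operatorname{supp}w|\ge(ea-1)/e>a-1$.

Choose an $a$-set $A$ with $B\subseteq A\subseteq\operatorname{supp}w$. Then $w-\varepsilon_A$ satisfies the conditions above with $e-1$ in place of $e$. Modulo (ii), the circuit relation for $w$ is $Y_A$ times the circuit relation for $w-\varepsilon_A$. Induction on $e$ completes the proof. ∎
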